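\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\title[Scattering poles as moduli]
{The scattering poles determine\\ a generic hyperbolic surface with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

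\begin{abstract}
We study the inverse problem for the constant terms of the Eisenstein series
on a hyperbolic surface of genus $g$ with $n\ge1$ cusps. For
$(g,n)\ne(0,4),(1,2)$ we show that almost every such surface is determined,
among surfaces of the same type, by the poles of its scattering determinant.
We also show that a single entry of the scattering matrix determines every
surface up to finitely many possibilities, and that the scattering determinant
does so, within a given type, whenever it has a pole at $s=1$. The earlier
results of M\"uller \cite{Mu} require the eigenvalues of the cusp forms as
additional data.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $X=\Gamma\ba\Hb$ be a complete oriented hyperbolic surface of finite area
and of type $(g,n)$, that is, of genus $g$ with $n\ge1$ cusps. Let $\Gamma_a$
be the stabilizer of the $a$-th cusp, and choose $\sigma_a\in\PSL(2,\R)$ so
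that $\sigma_a^{-1}\Gamma_a\sigma_a$ is generated by $z\mapsto z+1$. The
Eisenstein series
\[E_a(z,s)=\sum_{\gamma\in\Gamma_a\ba\Gamma}\Im(\sigma_a^{-1}\gamma z)^s,
\quad \Re(s)>1,\]
extends meromorphically in $s$, and its constant term at the $b$-th cusp has
the form
\[\delta_{ab}y^s+\Phi_{ab}(s)y^{1-s}.\]
We call $\Phi_X=(\Phi_{ab})$ the scattering matrix and
$\varphi_X=\det\Phi_X$ the scattering determinant. The poles of $\varphi_X$,
always counted with multiplicity, are the scattering poles of $X$. We write
$\cT_{g,n}$ for Teichm\"uller space and $\cM_{g,n}$ for the space of isometry
classes.

For closed surfaces, McKean \cite{Mc} proved that the spectrum of the
Laplacian leaves only finitely many possibilities for the surface, and Wolpert
\cite{Wo} proved that it generically leaves one. M\"uller \cite{Mu} extended
these results to surfaces with cusps. His spectral data are the scattering
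poles together with all eigenvalues. The eigenvalues are needed there in order
to recover the lengths of the closed geodesics from the trace formula.

The work of Phillips and Sarnak \cite{PS} led to the conjecture that a generic
surface has few cusp forms, apart from those forced by symmetry. It is
therefore natural to ask whether the scattering poles suffice by themselves.
Our main result says that they do. It makes no assumption about the cusp forms
on either surface.

\begin{theo}\label{th1}
Let $(g,n)\ne(0,4),(1,2)$. There is a meagre set $N\subset\cT_{g,n}$ of
measure zero with the following property. If $X\in\cT_{g,n}\setminus N$ and
$Y\in\cT_{g,n}$ have the same scattering poles, then $X$ and $Y$ are
isometric.
\end{theo}

Some restriction on the type of $Y$ is necessary. If $Y\to X$ is a covering of
degree $k$ and $Y$ has one cusp, then the two Eisenstein series are sums over
the same cosets, and $\varphi_Y(s)=k^{1-2s}\varphi_X(s)$.

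For surfaces which need not be generic we have two finiteness theorems.

\begin{theo}\label{th2}
Let $X$ be a hyperbolic surface of finite area with cusps, and let $\Phi_{ab}$
be one entry of $\Phi_X$. Up to isometry, only finitely many hyperbolic
surfaces of finite area have $\Phi_{ab}$ as an entry of their scattering
matrix.
\end{theo}

\begin{theo}\label{th3}
For $X\in\cM_{g,n}$ put $I(X)=\{Y\in\cM_{g,n}\colon\varphi_Y=\varphi_X\}$.
\begin{enumerate}
\item[1)] $I(X)$ is compact.
\item[2)] If $\varphi_X$ has a pole at $s=1$, then $I(X)$ is finite.
\item[3)] The hypothesis of 2) holds outside a proper real analytic subset of
$\cT_{g,n}$.
\item[4)] If $n=1$, then for every $X$ only finitely many $Y\in\cM_{g,1}$ have
the same scattering poles as $X$.
\end{enumerate}
\end{theo}

The entries of $\Phi_X$ are, up to a common factor, Dirichlet series in the
lengths of the geodesics joining two cusps. Theorem \ref{th2} is thus an
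analogue of the finiteness theorems for the orthospectrum of a surface with
geodesic boundary, due to Masai and McShane \cite{MM} and Le Quellec
\cite{LQ}. The latter paper also treats generic surfaces. In the determinant
only sums of $n$ lengths occur, and they occur with signs. The main point is
to control the resulting cancellation.

To prove Theorem \ref{th1} we show that the terms coming from an ideal
triangulation do not cancel on a generic surface. Following the strategy of
Wolpert \cite{Wo}, we then extend a coincidence at one generic point to a
self-map of Teichm\"uller space. This map turns out to preserve Thurston's
metric, whose isometries are known by the work of Walsh \cite{Wa}. In Theorem
\ref{th3}, compactness comes from the unitarity of $\Phi_X$ on the critical
line, and discreteness comes from a theorem of Bishop and Steger \cite{BS}.

Two cases are left open. The types $(0,4)$ and $(1,2)$ are excluded from
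Theorem \ref{th1} because the classification of isometries which we quote does
not cover them. Also, we do not know whether $I(X)$ is finite on the analytic
subset in Theorem \ref{th3}, 3).

\section{The scattering matrix}

Fix an oriented surface $S$ of type $(g,n)$, and put $\cT=\cT_{g,n}$ and
$d=\dim\cT=6g-6+2n$. For $X\in\cT$, the horocycles of length one bound
disjoint embedded cusp neighborhoods $B_1,\dots,B_n$. Let $\cA_{ab}$ be the
set of essential homotopy classes of oriented arcs from the $a$-th to the
$b$-th puncture. These arcs need not be simple. Each $\alpha\in\cA_{ab}$ lifts
to a geodesic joining the centers of two horoballs over $B_a$ and $B_b$. Let
$\ell_\alpha(X)\ge0$ be the distance between these horoballs.

Let $P,P'\in\SL(2,\R)$ represent the positively oriented generators of the
stabilizers of the two horoballs. A direct computation gives
\begin{equation}\label{poly}
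e^{\ell_\alpha}=2-\tfrac14\tr(P)\tr(P')\tr(PP').
\end{equation}
So $e^{\ell_\alpha}$ is a polynomial in the matrix entries of the holonomy,
and $\ell_\alpha$ is real analytic on $\cT$. Disjoint horoballs of Euclidean
diameter at least $e^{-L}$ have centers at least $e^{-L}$ apart. Hence
\begin{equation}\label{count}
\#\{\alpha\in\cA_{ab}\colon\ell_\alpha(X)\le L\}\le e^L,\quad L\ge0.
\end{equation}

We use the following standard facts \cite{Iw}, \cite{Se}. For $\Re(s)>1$,
\begin{equation}\label{phi}
\Phi_{ab}(s)=\kappa(s)\sum_{\alpha\in\cA_{ab}}e^{-s\ell_\alpha(X)},\qquad
\kappa(s)=\sqrt\pi\,\frac{\Gamma(s-1/2)}{\Gamma(s)}.
\end{equation}
Each entry is meromorphic of finite order and has a simple pole at $s=1$ with
residue $1/|X|$, where $|X|$ is the area. The matrix $\Phi_X$ is symmetric,
satisfies $\Phi_X(s)\Phi_X(1-s)=\Id$, and is unitary for $\Re(s)=1/2$.

By a \emph{system} we mean an $n$-tuple $p=(\alpha_1,\dots,\alpha_n)$ with
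$\alpha_a\in\cA_{a\,\sigma(a)}$ for some permutation $\sigma$. Let $\eps(p)$
be the sign of $\sigma$ and put $\ell_p=\sum_a\ell_{\alpha_a}$. Expanding the
determinant, we get $\varphi_X=\kappa^nD_X$, where
\begin{equation}\label{det}
D_X(s)=\sum_p\eps(p)e^{-s\ell_p(X)}=\sum_L m_X(L)e^{-sL},\qquad
m_X(L)=\sum_{\ell_p(X)=L}\eps(p).
\end{equation}
The integers $m_X(L)$ are determined by $D_X$.

\begin{lem}\label{lpoles}
Suppose that $X,Y\in\cT$ have the same scattering poles. Then there is a
rational number $A\ne0$ such that, with $c=\log A^2$,
\[\varphi_Y(s)=Ae^{-cs}\varphi_X(s)\quad\text{and}\quad
m_Y(L+c)=A\,m_X(L)\ \text{ for all }L.\]
\end{lem}
\begin{proof}
By the functional equation, $\varphi_X$ and $\varphi_Y$ also have the same
zeros. So $\varphi_Y/\varphi_X$ is the exponential of a polynomial. By
\eqref{det} this quotient equals $Ae^{-cs}(1+o(1))$ as $s\to+\infty$, with
$c\in\R$ and $A$ a quotient of two nonzero integers. Hence it equals
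$Ae^{-cs}$. The functional equation gives $A^2=e^c$.
\end{proof}

Next we recall Penner's coordinates \cite{Pe}. Let $E$ be the set of edges of
an ideal triangulation of $S$. A decoration of $X$ is a choice of a horocycle
at each cusp. The signed lengths of the edges between these horocycles
identify the space of decorated marked surfaces real analytically with $\R^E$.
A change of decoration adds $u_a+u_b$ to the length of every arc from $a$ to
$b$, where $u\in\R^n$. Define $\deg\colon\R^E\to\R^n$ by letting $\deg(x)_a$
be the sum of the $x_e$ over all ends of edges $e$ at $a$. The changes of
decoration then form the subspace $(\ker\deg)^\perp$. Therefore
\begin{equation}\label{coord}
X\longmapsto\Big(\sum_{e\in E}x^{(i)}_e\ell_e(X)\Big)_{1\le i\le d}
\end{equation}
is a real analytic diffeomorphism $\cT\to\R^d$ for every basis
$x^{(1)},\dots,x^{(d)}$ of $\ker\deg$.

We call a system \emph{simple} if all its arcs are edges of one ideal
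triangulation. For a function $f$ on $\cT$ put
\[m(f)=\sum_{\ell_p\equiv f}\eps(p),\]
where the sum runs over the finitely many systems whose length function equals
$f$ on all of $\cT$. Let $\cE$ be the set of functions $f$ with $m(f)\ne0$.

\begin{lem}\label{lsimple}
If $p$ is simple, then $\ell_p\in\cE$.
\end{lem}
\begin{proof}
Let the arcs of $p$ lie in $E$, and suppose that $\ell_{p'}\equiv\ell_p$. A
change of decoration adds $2\sum_au_a$ to the length of every system. So $p$
and $p'$ have the same length on every decorated surface.

Consider the point $0\in\R^E$. There the triangulation lifts to the Farey
tessellation, and the decoration lifts to the Ford circles. Two Ford circles
have distance $\ge0$, with equality exactly when they are joined by a Farey
edge. Since $p'$ has length $0$ at this point, all its arcs lie in $E$.

The edge lengths are independent coordinates, so $p$ and $p'$ use each edge
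the same number of times. These edges form a graph on the punctures whose
connected components are the cycles of the permutation. Hence
$\eps(p')=\eps(p)$, and there is no cancellation in $m(\ell_p)$.
\end{proof}

\begin{lem}\label{lcoord}
There is an ideal triangulation each of whose edges occurs in a simple system.
Moreover there are simple systems $p_0,\dots,p_d$ such that
\[\Lambda=(\ell_{p_1}-\ell_{p_0},\dots,\ell_{p_d}-\ell_{p_0})\colon
\cT\to\R^d\]
is a real analytic diffeomorphism.
\end{lem}
\begin{proof}
We first choose an embedded graph $G$, with the punctures as vertices, in
which all vertices have the same valence and every component contains an odd
cycle. If $n\le2$, then $g\ge1$, and we take disjoint nonseparating loops, one
through each puncture. For odd $n\ge3$ we take an $n$-cycle. For $n=4$ we take
the complete graph, drawn in a disc. For even $n\ge6$ we take disjoint cycles
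of lengths $3$ and $n-3$. Extend $G$ to an ideal triangulation with edge set
$E$.

If $u_a+u_b=0$ along all edges of $G$, then $u=0$ because of the odd cycles.
So the restriction of $\deg$ to weights on $G$ is onto. A constant positive
weight on $G$ solves $\deg(x)=(2,\dots,2)$. Giving the other edges a small
positive weight and correcting on $G$, we obtain a solution with $x_e>0$ for
all $e\in E$. Thus the differences of nonnegative solutions span $\ker\deg$.

Let $x$ be any nonnegative solution, and give both orientations of $e$ the
weight $x_e/2$. At each puncture the total incoming weight and the total
outgoing weight are $1$. By the Birkhoff--von Neumann theorem, $x$ is a convex
combination of vectors $x(p)$, where $p$ is a system with arcs in $E$ and
$x(p)_e$ is the number of times $p$ uses $e$. Applied to the positive
solution, this proves the first assertion. It also shows that we can choose
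such systems $p_0,\dots,p_d$ for which the $x(p_i)-x(p_0)$ form a basis of
$\ker\deg$. Now use \eqref{coord}.
\end{proof}

\section{Generic surfaces}

This section contains the proof of Theorem \ref{th1}. Since $\cT_{0,3}$ is a
point, we assume $d>0$. For $X,Y\in\cT$ put
\[K(X,Y)=\sup_\gamma\frac{\ell_\gamma(Y)}{\ell_\gamma(X)},\]
where $\gamma$ runs over the simple closed geodesics. Thurston \cite{Th}
proved that $K(X,Y)$ is the infimum of the Lipschitz constants of the
homeomorphisms $X\to Y$ which respect the markings, and that $\log K$ is an
asymmetric metric. We need the following description of its isometries. It is
due to Walsh \cite{Wa}, and for the type $(1,1)$ to Dumas, Lenzhen, Rafi and
Tao \cite{DLRT}.

\begin{theo}\label{walsh}
Let $(g,n)\ne(0,3),(0,4),(1,2)$. Every bijection $F\colon\cT\to\cT$ which
satisfies $K(F(X),F(Y))=K(X,Y)$ for all $X,Y$ is induced by a homeomorphism of
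$S$, possibly reversing the orientation. In particular, $F(X)$ is isometric to
$X$.
\end{theo}

The functions in $\cE$ are enough to compute $K$.

\begin{lem}\label{lthurston}
The set $\cE$ is infinite, and for all $X,Y\in\cT$ we have
\[K(X,Y)=\limsup_{f\in\cE}\frac{f(Y)}{f(X)},\]
where the upper limit is taken along the complements of finite sets.
\end{lem}
\begin{proof}
By \eqref{count}, $f(X)\to\infty$ as $f$ leaves the finite subsets of $\cE$.
Let $K'>K(X,Y)$, and lift a $K'$-Lipschitz homeomorphism $X\to Y$ to $\Hb$.
The closed horocycles are compact. So the lift sends each horocycle over
$\partial B_a$ into a uniformly bounded neighborhood of the corresponding
horocycle for $Y$. Hence $\ell_\alpha(Y)\le K'\ell_\alpha(X)+C$ with $C$
independent of $\alpha$, and the upper limit is at most $K(X,Y)$.

Conversely, let $\gamma$ be a simple closed geodesic. It crosses an edge of
the triangulation in Lemma \ref{lcoord}. So there is a simple system $p$ whose
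total intersection number $i$ with $\gamma$ is positive. Let $p^{(k)}$ be the
image of $p$ under the $k$-th power of the Dehn twist about $\gamma$. It is
again simple, so $\ell_{p^{(k)}}\in\cE$ by Lemma \ref{lsimple}. By the
standard estimate for lengths under twisting,
$\ell_{p^{(k)}}/k\to i\,\ell_\gamma$ at every point of $\cT$. Thus $\cE$ is
infinite and the upper limit is at least $\ell_\gamma(Y)/\ell_\gamma(X)$.
\end{proof}

We now define the exceptional set. Let $\cF$ be the countable family of real
analytic maps $\cT\to\cT$ of the form
\[F=\Lambda^{-1}\circ(\ell_{q_1}-\ell_{q_0},\dots,\ell_{q_d}-\ell_{q_0}),\]
where $q_0,\dots,q_d$ are arbitrary systems. It contains the identity.
Consider the countably many equations
\begin{equation}\label{eqs}
\ell_p(F(X))=\ell_q(X)+\log A^2,\qquad F'(F(X))=X,
\end{equation}
where $p,q$ are systems, $F,F'\in\cF$ and $A\in\Q\setminus\{0\}$. Let $N_0$ be
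the union of the solution sets of those equations which do not hold
identically on $\cT$, and put
\[N=\bigcup_{F\in\cF}F(N_0)\supset N_0.\]
The set $N_0$ is a countable union of proper real analytic subsets. Smooth
self-maps of $\cT$ preserve null sets. So $N$ is a countable union of compact
null sets, and is therefore null and meagre.

Taking $F=\Id$ and $A=1$ in \eqref{eqs}, we see that distinct length functions
of systems take distinct values at every $X\notin N_0$. Consequently
\begin{equation}\label{bij}
f\mapsto f(X)\ \text{ is a bijection }\ \cE\to\{L\colon m_X(L)\ne0\}
\quad\text{for }X\notin N_0.
\end{equation}

\noindent
{\bf Proof of Theorem \ref{th1}:}
Let $X\notin N$, and let $Y\in\cT$ have the same scattering poles. Let $A$ and
$c$ be as in Lemma \ref{lpoles}.

By Lemma \ref{lsimple} and \eqref{bij} we have $m_X(\ell_{p_i}(X))\ne0$, and
hence $m_Y(\ell_{p_i}(X)+c)\ne0$. So there are systems $q_i$ with
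\[\ell_{q_i}(Y)=\ell_{p_i}(X)+c,\quad i=0,\dots,d.\]
Taking differences, we get $X=F'(Y)$ for some $F'\in\cF$. Since
$X\notin F'(N_0)$, it follows that $Y\notin N_0$. We may therefore repeat the
argument with $X$ and $Y$ interchanged, and we get $Y=F(X)$ for some
$F\in\cF$.

The equation $F'\circ F=\Id$ holds at $X\notin N_0$, so it holds everywhere.
In particular $F$ is injective and $F(\cT)$ is open. On this open set
$F\circ F'=\Id$, and by analyticity this is true on $\cT$. Thus $F$ is a
bijection.

By Lemma \ref{lpoles} and \eqref{bij}, applied to $X$ and to $Y$, there is a
bijection $f\mapsto f^*$ of $\cE$ such that $f(F(X))=f^*(X)+c$. Each of these
equations is one of the equations \eqref{eqs}. Since $X\notin N_0$, we
conclude that
\[f\circ F=f^*+c\quad\text{on }\cT,\qquad f\in\cE.\]
Now Lemma \ref{lthurston} gives, for all $X_1,X_2\in\cT$,
\[K(F(X_1),F(X_2))=\limsup_{f\in\cE}\frac{f^*(X_2)+c}{f^*(X_1)+c}
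=K(X_1,X_2).\]
By Theorem \ref{walsh}, $Y=F(X)$ is isometric to $X$.
\hfill$\Box$

\section{Finiteness}

Here we prove Theorem \ref{th2} and parts 1), 2) and 4) of Theorem \ref{th3}.
We start with a standard description of degenerating sequences. For the
convergence of the Eisenstein series themselves see \cite{GJM}.

\begin{lem}\label{llimit}
Every sequence in $\cM_{g,n}$ has a subsequence, represented by points
$X_j\in\cT$, with the following properties. There are a possibly empty
multicurve $\mu\subset S$ and a complete hyperbolic structure $X_\infty$ of
finite area on $S\setminus\mu$ such that for $1\le a,b\le n$:
\begin{enumerate}
\item[1)] If $\alpha\in\cA_{ab}$ is disjoint from $\mu$, then
$\ell_\alpha(X_j)\to\ell_\alpha(X_\infty)$.
\item[2)] For every $L$ there is a finite set of arcs disjoint from $\mu$
which, for all large $j$, contains every $\alpha\in\cA_{ab}$ with
$\ell_\alpha(X_j)\le L$.
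\item[3)] $(\Phi_{X_j})_{ab}(s)\to(\Phi_{X_\infty})_{ab}(s)$ for $\Re(s)>1$.
\end{enumerate}
Here $\Phi_{X_\infty}$ is the direct sum of the scattering matrices of the
components of $X_\infty$.
\end{lem}
\begin{proof}
By Bers' theorem we may pass to a subsequence and choose markings so that the
Fenchel--Nielsen parameters of one pants decomposition converge, with finite
and possibly zero limiting lengths. Let $\mu$ consist of the curves whose
length tends to zero, and let $X_\infty$ be given by the limiting parameters.
On each component of $S\setminus\mu$ the holonomy converges up to conjugation.
So 1) follows from \eqref{poly}.

By the collar lemma, for large $j$ the $L$-neighborhood of
$B_1\cup\dots\cup B_n$ in $X_j$ is disjoint from $\mu$, and outside the $B_a$
it stays in a fixed thick part. Since the thick parts converge, this
neighborhood has a $2$-Lipschitz map to $X_\infty$ which respects the marking
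and the sets $B_a$. Hence an arc with $\ell_\alpha(X_j)\le L$ is disjoint from
$\mu$ and has $\ell_\alpha(X_\infty)\le2L$. This proves 2). By \eqref{count}
the tails of the series \eqref{phi} are small uniformly in $j$, so 1) and 2)
imply 3).
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th2}:}
The residue of $\Phi_{ab}$ at $s=1$ determines the area, so only finitely many
types can occur. Suppose that the theorem fails. After relabelling the cusps,
we obtain pairwise non-isometric surfaces $X_j$ of one type, as in Lemma
\ref{llimit}, with $(\Phi_{X_j})_{ab}=\Phi_{ab}$. Then
$(\Phi_{X_\infty})_{ab}=\Phi_{ab}\ne0$, so $a$ and $b$ belong to the same
component $S_0$ of $S\setminus\mu$.

Let $\alpha$ be an arc in $S_0$ from $a$ to $b$. The numbers
$\ell_\alpha(X_j)$ converge, and by \eqref{phi} they lie in a fixed closed
discrete set. Hence $\ell_\alpha(X_j)=\ell_\alpha(X_\infty)$ for large $j$. By
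\eqref{poly}, the equations $e^{\ell_\alpha}=e^{\ell_\alpha(X_\infty)}$ are
polynomial equations on $\operatorname{Hom}(\pi_1(S_0),\SL(2,\R))$. By
Hilbert's basis theorem, finitely many of them imply all the others. So there
is $j_0$ such that they all hold at $X_j$ for $j\ge j_0$.

Let $1\ne\gamma\in\pi_1(S_0)$. Choose lifts $\tilde a,\tilde b$ of the two
punctures to the universal cover of $S_0$ which are not fixed by $\gamma$. Let
$\alpha_k$ be the arc from $\tilde a$ to $\gamma^k\tilde b$. Then
$\ell_{\alpha_k}/k$ tends to the translation length of $\gamma$, which is zero
if $\gamma$ is parabolic. Therefore $\gamma$ has the same translation length
for $X_j$, $j\ge j_0$, as for $X_\infty$.

If $\mu\ne\emptyset$, this is false for a curve of $\mu$ which bounds $S_0$.
So $\mu=\emptyset$, and the $X_j$, $j\ge j_0$, have the same marked length
spectrum. They are then isometric, a contradiction.
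\hfill$\Box$

\noindent
{\bf Proof of Theorem \ref{th3}, 1):}
Apply Lemma \ref{llimit} to a sequence in $I(X)$. Let $M(s)$ be the
$n\times n$ block of $\Phi_{X_\infty}(s)$ which belongs to the original cusps.
Then $\det M(s)=\varphi_X(s)$ for $\Re(s)>1$, and hence for all $s$.

On the line $\Re(s)=1/2$, the matrix $M(s)$ is a block of a unitary matrix and
$|\det M(s)|=1$. So $M(s)$ is itself unitary. It follows that
$(\Phi_{X_\infty})_{ae}$ vanishes on this line, and thus identically, whenever
$a$ is an original cusp and $e$ is a new one.

If $\mu\ne\emptyset$, the component of $X_\infty$ containing $a$ has a new
cusp $e$. Then $(\Phi_{X_\infty})_{ae}(s)>0$ for $s>1$ by \eqref{phi}, which
is impossible. Hence $\mu=\emptyset$, and the subsequence converges to
$X_\infty\in I(X)$.
\hfill$\Box$

For part 2) we use the following theorem of Bishop and Steger \cite{BS}. Let
$\rho,\rho'$ be embeddings of a group $\Gamma$ as lattices in $\PSL(2,\R)$
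which are not conjugate by an isometry of $\Hb$. Then for $o\in\Hb$,
\begin{equation}\label{bs}
\sum_{\gamma\in\Gamma}\exp\Big(-\tfrac12\operatorname{dist}(o,\rho(\gamma)o)
-\tfrac12\operatorname{dist}(o,\rho'(\gamma)o)\Big)<\infty.
\end{equation}

\begin{lem}\label{lbs}
If $Y\ne Y'$ in $\cT$, then
$\sum_pe^{-(\ell_p(Y)+\ell_p(Y'))/2}<\infty$.
\end{lem}
\begin{proof}
It suffices to prove that the corresponding sum over each $\cA_{ab}$
converges. Let $\rho,\rho'$ be the holonomies. Choose a bi-Lipschitz
homeomorphism $Y\to Y'$ which respects the markings and the sets $B_a$, and
let $h$ be its lift to $\Hb$. Fix horoballs $H_a,H_b$ over $B_a,B_b\subset Y$.

An arc $\alpha\in\cA_{ab}$ corresponds to a double coset
$\Gamma_a\gamma\Gamma_b$. Let $x,x'$ be the feet of the common perpendicular
of $H_a$ and $\rho(\gamma)H_b$. We choose the representative $\gamma$ so that
$x$ and $x'$ are at bounded distance from $o$ and $\rho(\gamma)o$
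respectively. All bounds here are independent of $\alpha$.

By the Morse lemma, $h$ maps the complete geodesic through $x,x'$ into a
bounded neighborhood of the geodesic joining the centers of $h(H_a)$ and
$\rho'(\gamma)h(H_b)$. The points $h(x),h(x')$ lie on the boundaries of these
horoballs. So they are at bounded distance from the feet of their common
perpendicular. Therefore
\[\operatorname{dist}(o,\rho(\gamma)o)\le\ell_\alpha(Y)+C,\qquad
\operatorname{dist}(o,\rho'(\gamma)o)\le\ell_\alpha(Y')+C.\]
Different arcs give different $\gamma$, and the lemma follows from \eqref{bs}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th3}, 2) and 4):}
Suppose that $I(X)$ is infinite. By 1) there are $Y_j\to Y$ in $\cT$ with
$Y_j\ne Y$ and $D_{Y_j}=D_Y=D_X$. Passing to a diagonal subsequence, we may
assume that for each system $p$ the equation $\ell_p(Y_j)=\ell_p(Y)$ either
holds for all large $j$ or fails for all large $j$. Let $\mathcal S$ be the
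set of systems of the first kind.

Fix $L$. By Lemma \ref{llimit}, 1) and 2), for large $j$ the systems with
$\ell_p(Y_j)=L$ are exactly the $p\in\mathcal S$ with $\ell_p(Y)=L$. Since
$m_{Y_j}(L)=m_X(L)$, we obtain
\begin{equation}\label{stat}
D_X(s)=\sum_{p\in\mathcal S}\eps(p)e^{-s\ell_p(Y)},\quad\Re(s)>1.
\end{equation}
By \eqref{poly} and Hilbert's basis theorem, there is a single $j$ such that
$\ell_p(Y_j)=\ell_p(Y)$ for all $p\in\mathcal S$. Lemma \ref{lbs}, with
$Y'=Y_j$, now shows that the series \eqref{stat} converges absolutely at
$s=1$. So $\varphi_X=\kappa^nD_X$ stays bounded as $s\downarrow1$. This
proves 2).

Let $n=1$, and let $Y\in\cM_{g,1}$ have the same scattering poles as $X$. Both
$\varphi_X$ and $\varphi_Y$ have a pole at $s=1$ with residue $1/|X|$. In
Lemma \ref{lpoles} this gives $Ae^{-c}=1$. Together with $A^2=e^c$ we get
$A=1$ and $c=0$. Thus $Y\in I(X)$, and 4) follows from 2).
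\hfill$\Box$

\section{The pole at $s=1$}

It remains to prove Theorem \ref{th3}, 3). We may assume that $n\ge2$. Let
$\Phi^0$ be the constant term of the Laurent expansion of $\Phi_X$ at $s=1$,
and consider the quadratic form
\[Q_X(w)=\sum_{a,b}\Phi^0_{ab}w_aw_b\quad\text{on}\quad
W=\Big\{w\in\R^n\colon\sum_aw_a=0\Big\}.\]
Since all entries of $\Phi_X$ have residue $1/|X|$, we have
\[\lim_{s\to1}(s-1)\varphi_X(s)=\frac{n}{|X|}\det Q_X,\]
where the determinant is taken in an orthonormal basis of $W$. We must show
that $\det Q_X$ is real analytic on $\cT$ and is not identically zero.

For $w\in W$ the function $h_w=\lim_{s\to1}\sum_aw_aE_a(\cdot,s)$ is harmonic.
In the $a$-th cusp it equals $w_ay+c_a$ up to exponentially small terms, and
\begin{equation}\label{robin}
Q_X(w)=\sum_aw_ac_a.
\end{equation}
Parametrize a neighborhood of $X$ in $\cT$ by a linear family of smooth
compactly supported Beltrami differentials. On the compactified surface, the
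harmonic function with given logarithmic singularities depends real
analytically on the parameter, up to an additive constant which does not
affect \eqref{robin}. The height $y$ in each cusp changes asymptotically by a
constant, which is real analytic in the parameter by the theorem of Ahlfors
and Bers \cite{AB}. Hence $Q_X$ is real analytic.

Next we give a lower bound for $Q_X$. Let $X'$ be the complement of the sets
$B_a$. By Green's formula, the energy of $h_w$ below height $T$ is
$T|w|^2+Q_X(w)+o(1)$. The constant terms contribute $(T-1)|w|^2$ to the energy
between heights $1$ and $T$. So $\int_{X'}|\nabla h_w|^2\le Q_X(w)+|w|^2$. If
$f$ is a Lipschitz function which equals $w_a$ on $B_a$ for each $a$, then
$\int_{X'}\nabla h_w\cdot\nabla f=|w|^2$. Expanding
$\int_{X'}|\nabla(h_w-f)|^2\ge0$, we get
\[Q_X(w)\ge|w|^2-\int_X|\nabla f|^2.\]
Now let $\mu$ be a multicurve, and let $W_\mu\subset W$ consist of the $w$
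with $w_a=w_b$ whenever $a$ and $b$ lie in the same component of
$S\setminus\mu$. For such $w$ we can take $f$ locally constant outside the
collars of $\mu$, with energy $O(\ell_\mu(X)|w|^2)$. Thus
\begin{equation}\label{pos}
Q_X\ \text{ is positive definite on }W_\mu\ \text{ if $\mu$ is short enough.}
\end{equation}
If $g\ge1$, we can choose $\mu$ so that it separates all punctures from each
other. Then $W_\mu=W$, and we are done.

Let $g=0$, and let $X$ be the Riemann sphere punctured at finite points
$z_1,\dots,z_n$. Let $r_a=|dz/dq_a|$ at $q_a=0$, where
$q_a=e^{2\pi i(x+iy)}$ is the coordinate of the $a$-th cusp. Up to a constant,
$2\pi h_w=-\sum_aw_a\log|z-z_a|$. So \eqref{robin} becomes
\begin{equation}\label{sphere}
2\pi Q_X(w)=-\sum_aw_a^2\log r_a-\sum_{a\ne b}w_aw_b\log|z_a-z_b|.
\end{equation}
A punctured disc about $z_a$ which is contained in $X$ lifts to
$\{0<|q_a|<1\}$. By the Schwarz lemma, $r_a>\min_{b\ne a}|z_a-z_b|$. Let
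$e_1,\dots,e_n$ be the standard basis of $\R^n$. It follows that
$Q_X(e_a-e_b)<0$ if each of $z_a,z_b$ is a nearest puncture to the other.

For $n=3$ we take the cube roots of unity. By symmetry $Q_X$ is a multiple of
$|w|^2$, and so it is negative definite. For $n\ge4$ and large $T$ we take
\[z_1=1,\quad z_2=-1,\quad z_a=T^{a-2}\ \ (3\le a\le n-2),\quad
z_{n-1}=iT^{n-3},\quad z_n=-iT^{n-3}.\]
Then $Q_X(e_1-e_2)<0$. Using the coordinate $1/z$, we also get
$Q_X(e_{n-1}-e_n)<0$. By \eqref{sphere} these two vectors are orthogonal for
$Q_X$. So $Q_X$ is negative definite on a plane.

The circles $|z|=T^{k-1/2}$, $1\le k\le n-3$, are the cores of annuli in $X$
whose moduli tend to infinity with $T$. They therefore define a multicurve
$\mu$ whose geodesic length tends to zero, and $\dim W_\mu=n-3$. By
\eqref{pos}, $Q_X$ has signature $(n-3,2)$ on the $(n-1)$-dimensional space
$W$ for large $T$. Hence $\det Q_X\ne0$, and Theorem \ref{th3} is proved.
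\hfill$\Box$

\end{document}
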